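\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Alb}{Alb}

\title{A short proof of abundance for K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the canonical divisor of a minimal compact K\"ahler threefold is semi-ample. The projective case being classical, we may assume that the threefold carries a holomorphic two-form, and we study the restriction of this form to a canonical divisor. The proof needs no minimal model program for pairs, no semi-log canonical surfaces and no orbifold Chern classes.
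\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

By the work of Miyaoka and Kawamata \cite{Miy88a, Miy88b, Kaw92}, a minimal projective threefold has a base point free pluricanonical system. For compact K\"ahler threefolds, minimal models were constructed by H\"oring and Peternell \cite{HP16}, and Demailly and Peternell \cite{DP03} showed that such a model has a non-zero pluricanonical form. The purpose of this paper is to give a simple proof of the remaining step, the abundance theorem of Campana, H\"oring and Peternell \cite[Thm.~1.1]{CHP16}:

\begin{theorem} \label{theoremmain}
If the canonical divisor of a normal $\Q$-factorial compact K\"ahler threefold with terminal singularities is nef, then it is semi-ample.
\end{theorem}

Peternell \cite{Pet01} had proved this except for simple threefolds that are not bimeromorphic to a torus quotient. The proof in \cite{CHP16} transfers the projective argument to the K\"ahler category. It develops a minimal model program for pairs, uses abundance for semi-log canonical surfaces, and concludes with Miyaoka's deformation argument in numerical dimension one and a Chern class inequality in numerical dimension two. The last step had a gap \cite{CHP23}, since the program for pairs creates singularities along curves. Das and Ou \cite{DO25} and Guenancia and P\u aun \cite{GP25} closed it by means of Bogomolov--Gieseker inequalities for orbifold Chern classes.

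The recent preprint \cite{OAI26a} replaces the two concluding arguments by a Hodge-theoretic lifting theorem in arbitrary dimension. To apply that theorem one still has to run a program for pairs and to glue sections on the boundary. A conditional abundance theorem in all dimensions is announced in \cite{OAI26b}.

We avoid all these constructions. The core of the paper is a direct proof of the following statement. By Kodaira's projectivity criterion, its second hypothesis holds whenever $X$ is not projective.

\begin{theorem} \label{theoremtwoform}
Let $X$ be a threefold as in Theorem \ref{theoremmain}, with $K_X$ nef. If $\kappa(X)=0$ and $H^2(X,\sO_X)\neq 0$, then $K_X$ is torsion.
\end{theorem}

The main results that we quote are stated in Subsection \ref{subsectionquoted}. They include non-vanishing, the existence of terminal minimal models, and abundance for projective threefolds, of which we do not give a new proof. No result of \cite{CHP16} or of its sequels is used. As in \cite{CHP16}, Theorem \ref{theoremmain} determines the simple threefolds; see Section \ref{sectionapplication}.

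\subsection{Outline of the paper}

Suppose that Theorem \ref{theoremtwoform} fails. Passing to a minimal model of a cyclic cover, we may assume that $X$ carries a three-form $\Omega$ with divisor $D\neq 0$ (Section \ref{sectionreduction}). Section \ref{sectionabundance} derives a contradiction in two steps.

First we show that every holomorphic two-form $\sigma$ restricts to zero on every component $S$ of $D$. Suppose that $\sigma|_S\neq 0$. If $D|_S\not\equiv 0$, then $S$ has more adjoint sections than the cohomology of $X$ allows. If $D|_S\equiv 0$, then the kernel of $\sigma$ is transverse to $S$, and the equation
$$
df\wedge\sigma=\Omega
$$
has a unique solution $f$ near $S$ that vanishes on $S$. The forms $\Omega/f^j$ then have too many independent polar parts.

It follows by Hodge theory that $H^2(X,\sO_X)\to H^2(Z,\sO_Z)$ is zero for every effective divisor $Z$ supported on $D$. In the second step we choose $Z$ such that $K_X+Z$ is Cartier. If $q(X)=0$, Serre duality and Riemann--Roch give the absurd inequalities
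$$
1\ \geq\ \chi(\sO_Z)\ =\ \chi(\sO_X)+\chi(K_X+Z)\ \geq\ 2\chi(\sO_X)\ =\ 2h^2(X,\sO_X)\ \geq\ 2.
$$
If $q(X)>0$, we combine the same computation with the Albanese map.

The tools for these steps are classical, and we prove them in the form that we need. The connectedness lemma of Section \ref{sectionnef} adapts arguments of Ramanujam \cite{Ram72} and Mumford \cite{Mum69} for curves on surfaces, and Corollary \ref{corollaryrestriction} is the analogue in degree two of a lemma in \cite{Ram72}. Section \ref{sectionpositivity} contains Miyaoka's inequality $K_X\cdot c_2\geq 0$ \cite{Miy87}, with his proof; K\"ahler versions appear in \cite[Thm.~6.1]{DP03} and \cite[Sect.~7]{CHP16}. Since our singularities are isolated, ordinary Chern classes on a resolution suffice. The idea of using the two-form to make $\chi(\sO_X)$ positive is taken from \cite{Pet01, DP03, CDV14}. Comparing the growth of cohomology on a divisor with a bound on $X$ is also the final step of \cite{Kaw92} and \cite{CHP16}.

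\section{Notation and basic facts} \label{sectionnotation}

We use the terminology of \cite{KM98}. A \emph{minimal threefold} is a connected normal $\Q$-factorial compact K\"ahler threefold $X$ with terminal singularities and nef canonical class. Here $\Q$-factorial means that $K_X$ and all Weil divisors on $X$ are $\Q$-Cartier. We always fix a projective resolution $\pi\colon Y\to X$ that is an isomorphism over $X_{\reg}$, and a K\"ahler class $\eta$ on $Y$.

The singularities of $X$ are isolated and rational, hence Cohen--Macaulay \cite[5.18, 5.22, 5.10]{KM98}. Thus for every line bundle $L$ on $X$ we have
$$
H^i(X,L)\simeq H^i(Y,\pi^*L) \qquad\text{and}\qquad H^i(X,L)^*\simeq H^{3-i}(X,\omega_X\otimes L^{-1}).
$$
We write $q(X)=h^1(X,\sO_X)$. The numerical dimension $\nu(X)$ is the largest $k$ such that $(\pi^*K_X)^k\neq 0$ in $H^{2k}(Y,\R)$. One has $\kappa(X)\leq\nu(X)$, and $\nu(X)=3$ implies $\kappa(X)=3$ \cite[Thm.~0.5]{DP04}.

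\subsection{Intersection numbers}

For $\Q$-divisors $M,N$ on $X$ we set
$$
(M,N):=\pi^*M\cdot\pi^*N\cdot\eta,
$$
and we write $M\equiv N$ if $\pi^*M$ and $\pi^*N$ have the same class in $H^2(Y,\R)$. Since $\pi$ maps its exceptional locus to a finite set, we have
\begin{equation} \label{exceptional}
\pi^*M\cdot E=0 \ \text{ in } H^4(Y,\R) \qquad \text{for every $\pi$-exceptional divisor $E$},
\end{equation}
and likewise $\pi^*K_X\cdot E=0$. By the Hodge index theorem, the form $\alpha\cdot\beta\cdot\eta$ on $H^{1,1}(Y,\R)$ has signature $(1,h^{1,1}-1)$. We use this as follows.

\begin{lemma} \label{lemmahodge}
Let $\alpha,\beta\in H^{1,1}(Y,\R)$ be non-zero classes with $\alpha^2\cdot\eta\geq 0$, $\beta^2\cdot\eta\geq 0$ and $\alpha\cdot\beta\cdot\eta=0$. Then $\alpha$ and $\beta$ are proportional, and $\alpha^2\cdot\eta=\beta^2\cdot\eta=0$.
\end{lemma}

\subsection{Adjunction} \label{subsectionadjunction}

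For a non-zero effective Weil divisor $Z$ on $X$ we set
$$
\sO_Z:=\sO_X/\sO_X(-Z), \qquad \omega_Z:=\omega_X(Z)/\omega_X.
$$
The sheaf $\omega_X$ has depth three and the reflexive sheaf $\omega_X(Z)$ has depth at least two, so $\omega_Z$ has depth at least two. Hence \emph{every section of $\omega_Z$ over $X_{\reg}$ extends to $X$} \cite[Ch.~II, \S 3]{BS76}.

If $S$ is a prime divisor, then $\omega_S\simeq\mathcal{E}xt^1(\sO_S,\omega_X)$ is the dualising sheaf of $S$. For a resolution $\rho\colon T\to S$, the trace map is therefore an inclusion $\rho_*\omega_T\subset\omega_S$. We always choose $T$ to be K\"ahler and to dominate the strict transform of $S$ in $Y$.

\subsection{Results from the literature} \label{subsectionquoted}

Besides standard facts, such as the classification of surfaces \cite{BHPV04}, we use the following theorems.

\begin{theorem} \label{theoremknown}
Let $X$ be a minimal threefold.
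\begin{enumerate}[\rm a)]
\item {\rm \cite[Thm.~0.3]{DP03}} We have $\kappa(X)\geq 0$.
\item {\rm \cite{Kaw85}, \cite[Thm.~5.5]{Nak87}, \cite[Thm.~4.8]{Fuj11}} If $\kappa(X)=\nu(X)$, then $K_X$ is semi-ample.
\item {\rm \cite{Miy88a, Miy88b, Kaw92}} If $X$ is projective, then $K_X$ is semi-ample.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{theoremsmooth}
Let $V$ be a smooth compact K\"ahler threefold, and let $\alpha$ be a K\"ahler class on $V$.
\begin{enumerate}[\rm a)]
\item {\rm \cite[Thm.~1.1]{HP16}} If $V$ is not uniruled, it is bimeromorphic to a minimal threefold.
\item {\rm \cite{Uen87}, \cite[Thms.~A and C]{Wan21}} Suppose that $\kappa(V)=0$. Then the Albanese map of $V$ is surjective with connected fibres. If $V\to C$ is a surjective morphism with connected fibres onto an elliptic curve, its very general fibre $F$ satisfies $\kappa(F)\leq 0$.
\item {\rm \cite[Thm.~1.4]{Eno88}} If $\kappa(V)\geq 0$, then $c_1(\sE)\cdot\alpha^2\geq 0$ for every torsion-free quotient $\sE$ of $\Omega^1_V$.
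\item {\rm \cite{BS94}} An $\alpha$-stable torsion-free sheaf $\sE$ of rank $r$ on $V$ satisfies
$$
\big(c_1(\sE)^2-2c_2(\sE)\big)\cdot\alpha\leq\tfrac1r\, c_1(\sE)^2\cdot\alpha.
$$
\end{enumerate}
\end{theorem}

Statement d) is proved in \cite{BS94} for reflexive sheaves. The torsion-free case follows since $c_2(\sE)\cdot\alpha\geq c_2(\sE^{**})\cdot\alpha$.

\section{Nef divisors} \label{sectionnef}

\subsection{Numerical connectedness}

In this subsection $X$ is a minimal threefold.

\begin{lemma} \label{lemmadegree}
Let $M$ be a Weil divisor and $S$ a prime divisor on $X$. Let $\tau$ be a non-zero global section of $\sO_X(M)/\sO_X(M-S)$.
\begin{enumerate}[\rm a)]
\item If $r>0$ and $rM$ is Cartier, the line bundle $\sO_X(rM)|_S$ has a non-zero section. In particular $(M,S)\geq 0$.
\item If $(M,S)=0$, then at every point of $S$ a local lift of $\tau$ generates $\sO_X(M)$. In particular $M$ is Cartier near $S$.
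\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ and $g'$ are local lifts of $\tau$ to $\sO_X(M)$, then $g^r-(g')^r$ is a section of $\sO_X(rM-S)$. So the $g^r$ glue to a section $\tau^r$ of $\sO_X(rM)|_S$, which is non-zero because $\tau$ is. By \eqref{exceptional}, the number $r(M,S)$ is the $\eta$-degree of the zero divisor of $\tau^r$ on the strict transform of $S$. This proves a).

If $(M,S)=0$, then $\tau^r$ has no zero. Thus $\dv(g)+M=0$ near $S$, which proves b).
\end{proof}

Taking $\tau=1$, we see that if $M$ is effective and does not contain $S$, then $(M,S)\geq 0$, with equality if and only if $M$ and $S$ are disjoint.

\begin{lemma} \label{lemmaconnected}
Let $G\neq 0$ be an effective Weil divisor on $X$ with connected support, whose coefficients have greatest common divisor one. Suppose that $(G,S)\geq 0$ for every component $S$ of $G$. Let $r$ be the Cartier index of $G$, and let $Z=kG$ with $k\geq 1$. If $k\leq r$ or $(G,G)>0$, then $H^0(Z,\sO_Z)=\C$.
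\end{lemma}

\begin{proof}
Otherwise $\sO_Z$ has a section $u\neq 0$ that vanishes on the connected reduced space $Z_{\red}$. Choose a maximal Weil divisor $M$ with $Z_{\red}\leq M\leq Z$ such that $u$ is a section of $\sO_X(-M)/\sO_X(-Z)$. Then $M\neq Z$. For every component $S$ of $Z-M$, the image of $u$ in $\sO_X(-M)/\sO_X(-M-S)$ is non-zero, so $(M,S)\leq 0$ by Lemma \ref{lemmadegree}. Hence $(M,Z-M)\leq 0$.

Write $Z=\sum Z_i$, where the $Z_i$ are multiples of distinct prime divisors, and $M=\sum t_iZ_i$ with $0<t_i\leq 1$. Then
$$
(M,Z-M)=\sum_i t_i(1-t_i)\,(Z_i,Z)+\sum_{i<j}(t_i-t_j)^2\,(Z_i,Z_j).
$$
All the terms on the right are non-negative, so they vanish. Since $Z$ is connected, all the $t_i$ are equal. Thus $M=lG$ for an integer $l$ with $0<l<k$.

Every component $S$ of $G$ is now a component of $Z-M$, so $0\leq l(G,S)=(M,S)\leq 0$. This shows that $(G,G)=0$. By Lemma \ref{lemmadegree},b) it also shows that $lG$ is Cartier, so $r\leq l<k$. This contradicts the hypothesis.
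\end{proof}

\subsection{Surfaces with a two-form}

\begin{lemma} \label{lemmasurface}
Let $T$ be a smooth compact K\"ahler surface with $H^0(T,K_T)\neq 0$, and let $P\neq 0$ be a nef effective divisor on $T$. Then $h^0(T,K_T+nP)$ is unbounded as $n\to\infty$.
\end{lemma}

\begin{proof}
We have $H^2(T,K_T+nP)=0$ for $n>0$. By Riemann--Roch we are done unless $P^2=K_T\cdot P=0$. In this case it suffices to show that $\kappa(P)>0$, because $K_T$ is effective.

An effective canonical divisor of $T$ contains all the curves contracted by the map to the minimal model. So $P$ has degree zero on these curves and is a pull-back, and we may assume that $T$ is minimal. The Hodge index theorem excludes $\kappa(T)=2$. If $\kappa(T)=1$, then $P$ lies in fibres of the elliptic fibration, and by Zariski's lemma it is a positive rational combination of fibres. If $\kappa(T)=0$, then $T$ is a K3 surface or a torus. On a K3 surface $P$ moves by Riemann--Roch, and on a torus $2P$ moves by the theorem of the square.
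\end{proof}

\section{Abundance: reduction steps} \label{sectionreduction}

We begin with positive Kodaira dimension, where the statement is Kawamata's \cite[Thm.~7.3]{Kaw85}.

\begin{lemma} \label{lemmapositive}
Let $X$ be a minimal threefold with $\kappa(X)\geq 1$. Then $\kappa(X)=\nu(X)$.
\end{lemma}

\begin{proof}
Since $\nu(X)=3$ implies $\kappa(X)=3$, we may assume that $\kappa(X)=1$. Let $\mu\colon V\to X$ be a K\"ahler resolution on which the Iitaka fibration is a morphism, and let $F$ be a very general fibre, so $\kappa(F)=0$. Set $P:=\mu^*K_X$. Then $P|_F$ is nef, and $K_F-P|_F$ is $\Q$-effective because $X$ is terminal.

Let $\alpha$ be the pull-back to $F$ of a K\"ahler class on its minimal model. Then $0\leq P|_F\cdot\alpha\leq K_F\cdot\alpha=0$ and $\alpha^2>0$, so $P|_F\equiv 0$ by the Hodge index theorem. By Lemma \ref{lemmahodge}, applied on $V$, the classes of $P$ and $F$ are proportional. Hence $P^2=0$.
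\end{proof}

For Kodaira dimension zero we use the classical trick of extracting a root of a pluricanonical form.

\begin{lemma} \label{lemmacover}
Let $Y$ be a compact K\"ahler manifold with $\kappa(Y)=0$, and let $0\neq\theta\in H^0(Y,mK_Y)$. Then there exist a compact K\"ahler manifold $V$ with $\kappa(V)=0$, a morphism $g\colon V\to Y$ that is bimeromorphic to a finite Galois cover, and a form $\Omega\in H^0(V,K_V)$ such that $\Omega^{\otimes m}=g^*\theta$.
\end{lemma}

\begin{proof}
Let $\bar Y$ be the normalisation of an irreducible component of $\{\xi^{\otimes m}=\theta\}$ in the total space of $K_Y$. Let $V\to\bar Y$ be a projective resolution, and let $\Omega$ be the pull-back of the tautological form $\xi$. The Galois cover $p\colon\bar Y\to Y$ is \'etale outside $\dv\theta$, so its ramification divisor is at most $p^*\dv\theta$. Therefore $H^0(V,nK_V)$ injects into $H^0(\bar Y,n(m+1)p^*K_Y)$ for all $n>0$. Since $\kappa(p^*K_Y)=\kappa(Y)=0$ \cite[Thm.~5.13]{Uen75}, we obtain $\kappa(V)=0$.
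\end{proof}

We will reduce Theorem \ref{theoremtwoform} to the following situation.

\begin{assumption} \label{assumption}
The space $X$ is a minimal threefold with $\kappa(X)=0$, and $\Omega$ is a non-zero section of $\omega_X$ whose divisor $D$ is not zero.
\end{assumption}

\begin{lemma} \label{lemmareduction}
Let $X$ be a minimal threefold with $\kappa(X)=0$ such that $K_X$ is not torsion. Then there is a threefold $X'$ satisfying Assumption \ref{assumption} such that $h^2(X',\sO_{X'})\geq h^2(X,\sO_X)$.
\end{lemma}

\begin{proof}
Choose $m>0$ and an effective Cartier divisor $\Delta\in|mK_X|$; by hypothesis $\Delta\neq 0$. Since $X$ is terminal, the corresponding form $\theta\in H^0(Y,mK_Y)$ satisfies $\dv\theta\geq\pi^*\Delta$. With $g\colon V\to Y$ and $\Omega$ as in Lemma \ref{lemmacover}, we obtain $m\dv\Omega\geq g^*\pi^*\Delta$.

By Theorem \ref{theoremsmooth},a) the manifold $V$ has a minimal model $X'$. After blowing up $V$ we have a bimeromorphic morphism $\varphi\colon V\to X'$. We have $\kappa(X')=0$ and $h^2(X',\sO_{X'})=h^{2,0}(V)\geq h^{2,0}(Y)$. The form $\Omega$ defines a section of $\omega_{X'}$ with divisor $\varphi_*\dv\Omega$. If this divisor were zero, the non-zero nef effective divisor $g^*\pi^*\Delta$ would be $\varphi$-exceptional. This is excluded by the negativity lemma \cite[Lemma 1.3]{Wan21}.
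\end{proof}

Under Assumption \ref{assumption} we identify $\omega_X$ with $\sO_X(D)$ by means of $\Omega$.

\begin{lemma} \label{lemmabasic}
Under Assumption \ref{assumption}, let $Z\neq 0$ be an effective Weil divisor with $\supp Z\subset\supp D$, and let $D=D_1+\dots+D_N$ be the decomposition into connected components.
\begin{enumerate}[\rm a)]
\item We have $h^0(X,\sO_X(Z))=1$.
\item If $m\geq 0$ and $L=\sO_X(mD)$ is invertible, then $h^0(\omega_Z\otimes L)\leq h^1(X,\omega_X\otimes L)$.
\item Each $D_i$ is numerically a positive rational multiple of $D$.
\item If $(D,D)>0$ or $q(X)=0$, then $N=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement a) holds because $Z\leq nD$ for some $n$ and $\kappa(X)=0$. By a), the first map in
$$
0\to\omega_X\otimes L\to\omega_X(Z)\otimes L\to\omega_Z\otimes L\to 0
$$
is bijective on global sections, which gives b).

Suppose that $N\geq 2$. We have $(D_i,D_j)=0$ for $i\neq j$, and $(D_i,D_i)=(D,D_i)\geq 0$. By Lemma \ref{lemmahodge} the classes of the $D_i$ are proportional and $(D,D)=0$. If moreover $q(X)=0$, then numerically trivial line bundles on $Y$ are torsion. Hence suitable positive multiples of $D_1$ and $D_2$ are linearly equivalent, in contradiction to a). This proves c) and d).
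\end{proof}

\section{Positivity of the second Chern class} \label{sectionpositivity}

\begin{proposition} \label{propositionRR}
Let $X$ be a minimal threefold with $\nu(X)\in\{1,2\}$. Then
$$
c:=\pi^*K_X\cdot c_2(Y)\geq 0.
$$
If $L$ is a line bundle on $X$ with $L\equiv tK_X$, then $\chi(X,L)=\chi(X,\sO_X)+tc/12$.
\end{proposition}

\begin{proof}
Set $P:=\pi^*K_X$. By \eqref{exceptional} we have $P\cdot K_Y=P^2$, so $P\cdot K_Y^2=P^2\cdot K_Y=P^3=0$. The second statement is therefore the Riemann--Roch formula for $\pi^*L$.

For $\varepsilon>0$ consider the K\"ahler class $\alpha:=P+\varepsilon\eta$. Refine the Harder--Narasimhan filtration of $\Omega^1_Y$ to a filtration whose quotients $\sE_i$ are torsion-free and $\alpha$-stable, with non-increasing slopes. By Theorem \ref{theoremsmooth},c) the last slope is non-negative. So the numbers $d_i:=c_1(\sE_i)\cdot\alpha^2$ are non-negative, and their sum is $K_Y\cdot\alpha^2$. The class $c_1^2-2c_2$ is additive in exact sequences. Hence Theorem \ref{theoremsmooth},d) and the Hodge index theorem give
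$$
\big(K_Y^2-2c_2(Y)\big)\cdot\alpha\ \leq\ \sum_i\frac{c_1(\sE_i)^2\cdot\alpha}{\operatorname{rk}\sE_i}\ \leq\ \sum_i\frac{d_i^2}{\alpha^3}\ \leq\ \frac{(K_Y\cdot\alpha^2)^2}{\alpha^3}.
$$
Now
$$
K_Y\cdot\alpha^2=2\varepsilon P^2\cdot\eta+\varepsilon^2K_Y\cdot\eta^2, \qquad
\alpha^3\geq 3\varepsilon P^2\cdot\eta+3\varepsilon^2P\cdot\eta^2,
$$
where $P^2\cdot\eta\geq 0$ and $P\cdot\eta^2>0$. Thus $0\leq K_Y\cdot\alpha^2\leq C\alpha^3$ for a constant $C$ independent of $\varepsilon$, and
$$
\big(K_Y^2-2c_2(Y)\big)\cdot\alpha\leq C^2\alpha^3.
$$
As $\varepsilon\to 0$, the left-hand side tends to $-2c$ and the right-hand side tends to $C^2P^3=0$.
\end{proof}

The proposition applies under Assumption \ref{assumption}: we have $\nu(X)>0$ since $D\neq 0$, and $\nu(X)<3$ since $\kappa(X)=0$.

\section{Abundance} \label{sectionabundance}

\subsection{Two-forms along the canonical divisor}

A holomorphic two-form on $Y$ is closed. We also regard it as a form on $X_{\reg}$.

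\begin{proposition} \label{propositiontwoform}
Under Assumption \ref{assumption}, let $\sigma$ be a holomorphic two-form on $Y$ and let $S$ be an irreducible component of $D$. Then the pull-back of $\sigma$ to the smooth locus of $S^\circ:=S\cap X_{\reg}$ is zero.
\end{proposition}

\begin{proof}
Suppose that it is not. If $s$ is a local equation of $S$ in $X_{\reg}$, the class of
$$
\frac{ds}{s}\wedge\sigma
$$
in $\omega_S=\omega_X(S)/\omega_X$ is non-zero and does not depend on the choice of $s$. By Subsection \ref{subsectionadjunction} we obtain a non-zero global section $\tau$ of $\omega_S\simeq\sO_X(D+S)/\sO_X(D)$.

Write $D=aS+R$, where $a\geq 1$ and $R$ is effective and does not contain $S$. Then
\begin{equation} \label{adjunction}
(a+1)D=a(D+S)+R.
\end{equation}
Lemma \ref{lemmadegree} applies to $D+S$, with the section $\tau$, and to $R$, with the section $1$.

\smallskip
{\em 1st case. Suppose that $(D,S)>0$.}
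By \eqref{adjunction} and Lemma \ref{lemmadegree},a) there is an $m>0$ such that $L:=\sO_X(mD)$ is invertible and $L|_S$ has a non-zero section. On a resolution $T$ of $S$, the divisor $P$ of this section is nef, and $P\neq 0$ since $(D,S)>0$. The form $\sigma$ gives a non-zero section of $K_T$. By the trace map, Lemma \ref{lemmabasic},b) and Serre duality,
$$
h^0(T,K_T+nP)\leq h^0(\omega_S\otimes L^n)\leq h^1(X,\omega_X\otimes L^n)=h^2(X,L^{-n}).
$$
So $h^2(X,L^{-n})$ is unbounded by Lemma \ref{lemmasurface}.

On the other hand $(D,D)\geq a(D,S)>0$. Hence $D$ is connected by Lemma \ref{lemmabasic},d), and $H^0(\sO_{nmD})=\C$ for all $n\geq 1$ by Lemma \ref{lemmaconnected}. It follows that $H^1(X,L^{-n})$ injects into $H^1(X,\sO_X)$. Moreover $h^3(X,L^{-n})=h^0(X,\omega_X\otimes L^n)=1$, and $\chi(X,L^{-n})\leq\chi(X,\sO_X)$ by Proposition \ref{propositionRR}. Thus
$$
h^2(X,L^{-n})\leq\chi(X,\sO_X)+q(X)+1
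$$
for all $n\geq 1$, a contradiction.

\smallskip
{\em 2nd case. Suppose that $(D,S)=0$.}
By \eqref{adjunction} and Lemma \ref{lemmadegree},a) we have $(D+S,S)=(R,S)=0$. By Lemma \ref{lemmadegree},b) the divisor $R$ is disjoint from $S$, and $ds\wedge\sigma$ has no zero on $S^\circ$.

Near a point of $S^\circ$ the form $\sigma$ is closed and has constant rank two, so by Darboux's theorem $\sigma=dx\wedge dy$. Then $(x,y,s)$ are local coordinates, and $\Omega=s^au\,ds\wedge dx\wedge dy$ for a unit $u$. The function
$$
f:=\int_0^s t^a\,u(x,y,t)\,dt
$$
is the product of $s^{a+1}$ and a unit, and it satisfies
$$
df\wedge\sigma=\Omega, \qquad f|_S=0.
$$
These two conditions prescribe $\partial f/\partial s$ and the values of $f$ on $s=0$, so they determine the germ of $f$ at each point of $S^\circ$. They do not involve the coordinates. Hence the local solutions agree along $S^\circ$.

Fix $n\geq 1$ and set $Z:=n(a+1)S$. For $1\leq j\leq n$, the form $\Omega/f^j$ has a pole of order exactly $j(a+1)-a\geq 1$ along $S^\circ$, and no other pole nearby. The polar parts of these forms are $n$ linearly independent sections of $\omega_Z$ over $X_{\reg}$. They extend to $X$ by Subsection \ref{subsectionadjunction}. Lemma \ref{lemmabasic},b) now gives
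$$
n\leq h^0(\omega_Z)\leq h^1(X,\omega_X)
$$
for every $n$, a contradiction.
\end{proof}

\begin{corollary} \label{corollaryrestriction}
Under Assumption \ref{assumption}, let $Z\neq 0$ be an effective Weil divisor with $\supp Z\subset\supp D$. Then the restriction map $H^2(X,\sO_X)\to H^2(Z,\sO_Z)$ is zero.
\end{corollary}

\begin{proof}
Let $\mu\colon V\to X$ be a K\"ahler resolution dominating $Y$ such that $W:=\mu^{-1}(\supp D)$ is a simple normal crossing divisor. Let $v\in H^2(X,\sO_X)$. Then $\mu^*v$ is the Dolbeault class of $\bar\sigma$, where $\sigma$ is a holomorphic two-form coming from $Y$.

The pull-back of $\bar\sigma$ to every component $W_j$ of $W$ is zero. If $\mu(W_j)$ is a surface, this is Proposition \ref{propositiontwoform}. Otherwise $H^2(\mu(W_j),\sO_{\mu(W_j)})=0$, so $\bar\sigma|_{W_j}$ is $\bar\partial$-exact. Being antiholomorphic on a compact K\"ahler manifold, it vanishes.

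The cohomology $H^*(W,\C)$ is computed by the double complex of smooth forms on the $W_j$ and their intersections \cite[\S 4]{GS75}. So the class of the closed form $\bar\sigma$ in $H^2(W,\C)$ is zero. This group is the direct limit of the groups $H^2(\mu^{-1}(U),\C)$, where $U$ runs over the open neighbourhoods of $\supp D$. Hence $\bar\sigma=d\gamma$ on some $\mu^{-1}(U)$, and comparing types gives $\bar\sigma=\bar\partial\gamma^{0,1}$. Since $X$ has rational singularities, we have $H^2(U,\sO_X)\simeq H^2(\mu^{-1}(U),\sO_V)$. Thus $v|_U=0$, and in particular $v|_Z=0$.
\end{proof}

\subsection{A Riemann--Roch computation}

\begin{proof}[Proof of Theorem \ref{theoremtwoform}]
Suppose that $K_X$ is not torsion. By Lemma \ref{lemmareduction} we may assume that Assumption \ref{assumption} holds and that $H^2(X,\sO_X)\neq 0$. Since $h^3(X,\sO_X)=1$, we have
$$
\chi(X,\sO_X)=h^2(X,\sO_X)-q(X).
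$$

\smallskip
{\em Step 1. The basic inequality.}
Write each connected component of $D$ as $D_i=a_iG_i$, where the coefficients of the Weil divisor $G_i$ have greatest common divisor one. Let $r_i$ be the Cartier index of $G_i$, and choose $k_i\in\{1,\dots,r_i\}$ such that $r_i$ divides $a_i+k_i$. Set
$$
Z_i:=k_iG_i, \qquad Z:=Z_1+\dots+Z_N, \qquad L:=\sO_X(D+Z).
$$
Then $L$ is a line bundle and $\sO_X(-Z)\simeq\omega_X\otimes L^{-1}$. By Lemma \ref{lemmabasic},c) the $G_i$ are nef and $L\equiv tK_X$ with $t>0$. By Lemma \ref{lemmaconnected} we have $h^0(\sO_{Z_i})=1$ for all $i$.

Consider the exact sequence
$$
H^2(X,\sO_X)\to H^2(Z,\sO_Z)\to H^3(X,\omega_X\otimes L^{-1})\to H^3(X,\sO_X)\to 0.
$$
The first map is zero by Corollary \ref{corollaryrestriction}. The last two spaces are dual to $H^0(X,L)$ and $H^0(X,\omega_X)$, so both have dimension one. Hence $H^2(Z,\sO_Z)=0$. Serre duality and Proposition \ref{propositionRR} now yield
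\begin{equation} \label{basic}
\sum_{i=1}^N\big(1-h^1(\sO_{Z_i})\big)=\chi(Z,\sO_Z)=\chi(X,\sO_X)+\chi(X,L)\geq 2\chi(X,\sO_X).
\end{equation}

\smallskip
{\em Step 2. The case $q(X)=0$.}
Here $N=1$ by Lemma \ref{lemmabasic},d), so \eqref{basic} gives $1\geq 2h^2(X,\sO_X)\geq 2$. This is absurd, and from now on we assume that $q(X)>0$.

\smallskip
{\em Step 3. A fibration over an elliptic curve.}
Since $b_1(Y)>0$, there is a connected \'etale cover $Y'\to Y$ of degree four. We have $\kappa(Y')=0$, so $h^{3,0}(Y')=1$, and $q(Y')\leq 3$ by Theorem \ref{theoremsmooth},b). Thus $4\chi(X,\sO_X)=\chi(Y',\sO_{Y'})\geq -3$, that is, $\chi(X,\sO_X)\geq 0$. By \eqref{basic} there is an index $i$ with $h^1(\sO_{Z_i})\leq 1$.

Set $A:=\Alb(Y)$. Since $R^1\pi_*\Z\subset R^1\pi_*\sO_Y=0$, the Albanese map is constant on the fibres of $\pi$. It induces a morphism $X\to A$, which is surjective with connected fibres. For each component $S$ of $Z_i$ choose a resolution $T_S$, and let $A_0\subset A$ be the sum of the images of the homomorphisms $\Alb(T_S)\to A$. By Hodge symmetry the map
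$$
H^1(A,\sO_A)\to\bigoplus_S H^1(T_S,\sO_{T_S})
$$
has rank $\dim A_0$. It factors through $H^1(\sO_{Z_i})$, so $\dim A_0\leq 1$.

The surjection $X\to A/A_0$ contracts $\supp Z_i$ to a point. So the pull-back $\alpha$ to $Y$ of a K\"ahler class on $A/A_0$ satisfies $\alpha\cdot\pi^*Z_i=0$. If $\dim A/A_0\geq 2$, then $\alpha^2\cdot\eta>0$, which contradicts Lemma \ref{lemmahodge}. Hence $\dim A/A_0\leq 1$. Since $A\neq 0$, one of the tori $A/A_0$ and $A$ is an elliptic curve $C$. We obtain a surjective morphism $\varphi\colon X\to C$ with connected fibres.

\smallskip
{\em Step 4. Conclusion.}
A very general fibre $F$ of $\varphi$ is a smooth K\"ahler surface in $X_{\reg}$ whose canonical divisor $D|_F$ is effective and nef. By Theorem \ref{theoremsmooth},b) we have $\kappa(F)=0$, so $D|_F=0$ by the classification of surfaces.

Let $F_0$ be a fibre of $\varphi$ that meets $D$. Then $(D,F_0)=(D,F)=0$. Since $D$ is nef, we have $(D,S)=0$ for every component $S$ of $F_0$. By Lemma \ref{lemmadegree}, each such $S$ is either a component of $D$ or disjoint from $D$. As $F_0$ is connected, this gives $\supp F_0\subset\supp D$. But $h^0(X,\sO_X(2F_0))\geq 2$, in contradiction to Lemma \ref{lemmabasic},a).
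\end{proof}

\subsection{Proof of Theorem \ref{theoremmain}}

\begin{proof}
Let $X$ be a minimal threefold. By Theorem \ref{theoremknown},a) we have $\kappa(X)\geq 0$. If $\kappa(X)\geq 1$, we conclude by Lemma \ref{lemmapositive} and Theorem \ref{theoremknown},b). If $\kappa(X)=0$ and $H^2(X,\sO_X)\neq 0$, then $K_X$ is torsion by Theorem \ref{theoremtwoform}.

Finally, if $H^2(X,\sO_X)=0$, then $Y$ is projective by Kodaira's criterion. So $X$ is a Moishezon K\"ahler space with rational singularities, hence projective \cite{Nam02}, and Theorem \ref{theoremknown},c) applies.
\end{proof}

\section{Application} \label{sectionapplication}

A compact K\"ahler manifold is \emph{simple} if its very general point lies on no proper subvariety of positive dimension. We recover \cite[Thm.~1.2]{CHP16} by the argument of Peternell \cite{Pet98}.

\begin{corollary}
Every simple smooth compact K\"ahler threefold $Y$ admits a bimeromorphic morphism onto the quotient of a torus by a finite group.
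\end{corollary}

\begin{proof}
The manifold $Y$ is not uniruled and has no non-constant meromorphic function. Hence $h^{2,0}(Y)>0$, and $\kappa(Y)=0$ by Theorems \ref{theoremsmooth},a) and \ref{theoremknown},a). Let $V\to Y$ be as in Lemma \ref{lemmacover}, with Galois group $\Gamma$, and let $X'$ be a minimal model of $V$. By Theorem \ref{theoremmain} we have $\omega_{X'}\simeq\sO_{X'}$, so $q(X')=h^2(X',\sO_{X'})>0$ by Serre duality.

Since $V$ is simple, Theorem \ref{theoremsmooth},b) shows that $V\to A:=\Alb(V)$ is bimeromorphic. We obtain a bimeromorphic map $Y\dashrightarrow A/\Gamma$. The torus $A$ is simple and homogeneous, so neither $A$ nor $A/\Gamma$ has a proper subvariety of positive dimension. Hence the graph of our map is finite over $Y$, and the map is holomorphic.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BS94]{BS94} S.~Bando and Y.-T.~Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

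\bibitem[BS76]{BS76} C.~B\u anic\u a and O.~St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem[BHPV04]{BHPV04} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CDV14]{CDV14} F.~Campana, J.-P.~Demailly and M.~Verbitsky, \emph{Compact K\"ahler 3-manifolds without nontrivial subvarieties}, Algebr. Geom. \textbf{1} (2014), 131--139.

\bibitem[CHP16]{CHP16} F.~Campana, A.~H\"oring and Th.~Peternell, \emph{Abundance for K\"ahler threefolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 971--1025.

\bibitem[CHP23]{CHP23} F.~Campana, A.~H\"oring and Th.~Peternell, \emph{Erratum and addendum to the paper: Abundance for K\"ahler threefolds}, arXiv:2304.10161.

\bibitem[DO25]{DO25} O.~Das and W.~Ou, \emph{On the log abundance for compact K\"ahler threefolds II}, Proc. Lond. Math. Soc. (2025), arXiv:2306.00671.

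\bibitem[DP03]{DP03} J.-P.~Demailly and Th.~Peternell, \emph{A Kawamata--Viehweg vanishing theorem on compact K\"ahler manifolds}, J. Differential Geom. \textbf{63} (2003), 231--277.

\bibitem[DP04]{DP04} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

\bibitem[Eno88]{Eno88} I.~Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, in: Geometry and analysis on manifolds, Lecture Notes in Math. 1339, Springer, 1988, 118--126.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{On Kawamata's theorem}, in: Classification of algebraic varieties, Eur. Math. Soc., 2011, 305--315.

\bibitem[GS75]{GS75} Ph.~Griffiths and W.~Schmid, \emph{Recent developments in Hodge theory}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975, 31--127.

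\bibitem[GP25]{GP25} H.~Guenancia and M.~P\u aun, \emph{Bogomolov--Gieseker inequality for log terminal K\"ahler threefolds}, with an appendix by F.~Campana, A.~H\"oring and Th.~Peternell, Comm. Pure Appl. Math. (2025), arXiv:2405.10003.

\bibitem[HP16]{HP16} A.~H\"oring and Th.~Peternell, \emph{Minimal models for K\"ahler threefolds}, Invent. Math. \textbf{203} (2016), 217--264.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Pluricanonical systems on minimal algebraic varieties}, Invent. Math. \textbf{79} (1985), 567--588.

\bibitem[Kaw92]{Kaw92} Y.~Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. \textbf{108} (1992), 229--246.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987, 449--476.

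\bibitem[Miy88a]{Miy88a} Y.~Miyaoka, \emph{On the Kodaira dimension of minimal threefolds}, Math. Ann. \textbf{281} (1988), 325--332.

\bibitem[Miy88b]{Miy88b} Y.~Miyaoka, \emph{Abundance conjecture for 3-folds: case $\nu=1$}, Compositio Math. \textbf{68} (1988), 203--220.

\bibitem[Mum69]{Mum69} D.~Mumford, \emph{Enriques' classification of surfaces in char $p$, I}, in: Global analysis, Univ. Tokyo Press, 1969, 325--339.

\bibitem[Nak87]{Nak87} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987, 551--590.

\bibitem[Nam02]{Nam02} Y.~Namikawa, \emph{Projectivity criterion of Moishezon spaces and density of projective symplectic varieties}, Internat. J. Math. \textbf{13} (2002), 125--135.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Abundance after nonvanishing for compact K\"ahler fourfolds}, preprint, September 2026, github.com/openai/math.

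\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Log abundance for compact K\"ahler spaces under logarithmic Iitaka subadditivity}, preprint, October 2026, github.com/openai/math.

\bibitem[Pet98]{Pet98} Th.~Peternell, \emph{Towards a Mori theory on compact K\"ahler threefolds II}, Math. Ann. \textbf{311} (1998), 729--764.

\bibitem[Pet01]{Pet01} Th.~Peternell, \emph{Towards a Mori theory on compact K\"ahler threefolds III}, Bull. Soc. Math. France \textbf{129} (2001), 339--356.

\bibitem[Ram72]{Ram72} C.~P.~Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem[Uen75]{Uen75} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Uen87]{Uen87} K.~Ueno, \emph{On compact analytic threefolds with non-trivial Albanese tori}, Math. Ann. \textbf{278} (1987), 41--70.

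\bibitem[Wan21]{Wan21} J.~Wang, \emph{On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021), 813--897.

\end{thebibliography}

\end{document}
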